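\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Essential normality and separation of variables]{Essential normality and separation of variables in homogeneous submodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Kennedy's theorem on the essential normality of submodules of the finite rank $d$-shift Hilbert module generated by homogeneous polynomials in disjoint sets of variables. The main point is an exact formula: the commutator of the submodule projection with a coordinate is the corresponding commutator for a single set of generators, multiplied by a projection. When each set of generators involves at most two variables, a dimension count finishes the proof.
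\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to prove the main results of Kennedy's paper \cite{Ken15} using only linear algebra and the basic properties of the Schatten classes.

The Drury--Arveson space $H_d^2$ is the completion of $\C[z]=\C[z_1,\ldots,z_d]$ in the inner product for which the monomials are orthogonal and $\|z^\alpha\|^2=\alpha!/|\alpha|!$. Multiplication by $z_j$ is a contraction $M_{z_j}$, both on $H_d^2$ and on $H_d^2\otimes\C^r$. A \emph{submodule} is a closed subspace $M$ invariant under $M_{z_1},\ldots,M_{z_d}$. It is \emph{$p$-essentially normal} if the restrictions $S_j=M_{z_j}|_M$ satisfy
\[
[S_i^*,S_j]\in\cL^p,\quad 1\le i,j\le d.
\]
Here $[A,B]=AB-BA$, $\cL^p$ is the Schatten class, and $\cL^\infty$ means the compact operators.

Arveson conjectured that a submodule generated by homogeneous polynomials is $p$-essentially normal whenever $p>d$, and he settled the case of monomials \cite{Arv05}. Guo and Wang \cite{GW08} treated a single homogeneous generator, as well as homogeneous ideals for $d\le3$. Shalit \cite{Sha11} approached the problem through stable polynomial division. Building on this work, Kennedy proved the following result \cite[Theorems 1.1 and 5.11]{Ken15}.

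\begin{thm}[Kennedy]\label{thm:two}
Let $Z_1,\ldots,Z_n\subseteq\{z_1,\ldots,z_d\}$ be pairwise disjoint. For each $i$, let $F_i\subseteq\C[Z_i]$ consist of homogeneous polynomials, and let $X_i$ be any subset of $\C^r$. Write $M$ for the submodule of $H_d^2\otimes\C^r$ generated by
\[
\{f\otimes\xi\mid f\in F_i,\ \xi\in X_i,\ 1\le i\le n\}.
\]
If $|Z_i|\le2$ for all $i$, then $M$ is $p$-essentially normal for all $p>d$.
\end{thm}

He derived it from a statement in which the sets $Z_i$ may have any size \cite[Theorems 1.2 and 5.8]{Ken15}.

\begin{thm}[Kennedy]\label{thm:general}
Let $Z_i$, $F_i$, $X_i$ and $M$ be as in Theorem \ref{thm:two}, with no bound on $|Z_i|$, and fix $d<p\le\infty$. If each $F_i$ generates a $p$-essentially normal submodule $N_i$ of $H_d^2$, then $M$ is $p$-essentially normal.
\end{thm}

The word ``homogeneous'' is missing from Theorem 1.2 in the introduction of \cite{Ken15}. It is a hypothesis of Theorem 5.8, where that result is proved, and it is a hypothesis here too; see Remark \ref{rem:homogeneous}.

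Kennedy first shows that the projections onto the $N_i$ commute, using an operator identity of Guo and Wang. He then proves by induction, with a closed range criterion, that the sum of the submodules $N_i\otimes\operatorname{span}X_i$ is closed, and applies Arveson's theorem on $p$-morphisms \cite[Theorem 4.4]{Arv07}. (Sums of essentially normal submodules are also studied by Douglas and Wang \cite{DW12}.) For Theorem \ref{thm:two} he further needs Gr\"obner bases, Shalit's stable division theorem, and the Guo--Wang theorem on principal submodules.

Both theorems also follow from the recent proofs of the full homogeneous conjecture, which use much heavier tools. Bruce and Dor-On \cite{BD26} work with limits of translated ideals and H\"ormander's division theorem. Ding, Fang and Tang \cite{DFT26a} work with coherent sheaves and $\bar\partial$ estimates.

None of these results is used below. We consider one coordinate at a time and show that, for $z_j\in Z_i$,
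\begin{equation}\label{eq:intro}
[P_M,M_{z_j}]=\bigl([P_{N_i},M_{z_j}]\otimes1_{\C^r}\bigr)R_i,
\end{equation}
where $P_M$ and $P_{N_i}$ are the projections onto $M$ and $N_i$, and $R_i$ is another orthogonal projection. Theorem \ref{thm:general} follows at once, and the question of whether a sum is closed never arises.

Apart from \eqref{eq:intro}, the ingredients are known, although we prove them all. The commutator criterion in Lemma \ref{lem:arveson} is Arveson's. Passing to the Fock inner product one degree at a time is a standard device. It is also the first step in \cite{BD26}, where a Fock space proof of the principal case is credited to Bauer. The two-variable estimate, and the idea of obtaining it from traces and the Hilbert function, go back to Guo and Wang; see \cite[Theorem 3.1 and Proposition 4.1]{GW08}.

Section \ref{sec:prelim} contains the preliminaries. Section \ref{sec:separation} proves \eqref{eq:intro}, and Section \ref{sec:two} treats ideals in two variables. The two theorems are deduced in Section \ref{sec:main}.

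\section{Preliminaries}\label{sec:prelim}

\subsection{The Fock inner product}

Let $Z\subseteq\{z_1,\ldots,z_d\}$, and let $Z'$ be its complement. The \emph{Fock inner product} on $\C[Z]$ is given by
\[
\langle z^\alpha,z^\beta\rangle_\cF=\delta_{\alpha\beta}\,\alpha!,
\]
and we give $\C[Z]\otimes\C^r$ the tensor product inner product. We do not complete these spaces, and we put $\C[\emptyset]=\C$. Norms without a subscript are Drury--Arveson norms.

A subspace $J$ of polynomials is \emph{graded} if it is spanned by homogeneous elements. The homogeneous components of $\C[Z]\otimes\C^r$ are finite dimensional and mutually orthogonal, so there is a Fock orthogonal projection $P_J$ onto $J$, defined degree by degree. We need three facts.

\begin{enumerate}
\item[(F1)] If $J\subseteq\C[z]\otimes\C^r$ is graded, then $P_J$ is the restriction to polynomials of the orthogonal projection of $H_d^2\otimes\C^r$ onto the closure of $J$. Indeed, distinct degrees are orthogonal for both inner products, and in degree $k$ the two differ by the scalar $k!$.

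\item[(F2)] The identification $\C[z]\otimes\C^r=\C[Z]\otimes(\C[Z']\otimes\C^r)$ preserves Fock inner products, because $(\alpha+\beta)!=\alpha!\,\beta!$ when $\alpha$ and $\beta$ have disjoint supports. If $I$ and $L$ are graded subspaces of the two factors, then $I\otimes L$ is graded and $P_{I\otimes L}=P_I\otimes P_L$.

\item[(F3)] With $\partial_j=\partial/\partial z_j$, we have $\langle z_jf,g\rangle_\cF=\langle f,\partial_jg\rangle_\cF$, as one checks on monomials. Consequently the Drury--Arveson adjoint satisfies $kM_{z_j}^*=\partial_j$ in degree $k$.
\end{enumerate}

\subsection{Schatten classes and commutators}

\begin{lem}\label{lem:count}
Let $T$ be a bounded operator on $H_d^2\otimes\C^r$ that shifts degrees by a fixed amount. If its norm in degree $k$ is $O((k+1)^{-s})$ for some $s>0$, then $T\in\cL^q$ for all $q>d/s$.
\end{lem}

\begin{proof}
We may take $q$ finite. The operator $T^*T$ preserves the component of degree $k$, whose dimension is at most $r(k+1)^{d-1}$. Hence $\operatorname{tr}|T|^q\le C\sum_k(k+1)^{d-1-sq}<\infty$.
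\end{proof}

The next lemma is part of \cite[Theorem 4.3]{Arv05}.

\begin{lem}[Arveson]\label{lem:arveson}
Let $d<p\le\infty$. A submodule $M$ of $H_d^2\otimes\C^r$ is $p$-essentially normal if and only if $[P_M,M_{z_j}]\in\cL^{2p}$ for every $j$.
\end{lem}

\begin{proof}
By (F3), the product rule $\partial_iz_j=\delta_{ij}+z_j\partial_i$ says that, in degree $k$,
\[
(k+1)[M_{z_i}^*,M_{z_j}]=\delta_{ij}-M_{z_j}M_{z_i}^*.
\]
So $[M_{z_i}^*,M_{z_j}]\in\cL^p$ by Lemma \ref{lem:count}. Put $C_j=[P_M,M_{z_j}]$. Since $M$ is invariant, $C_j=P_MM_{z_j}(1-P_M)$, and therefore on $M$ we have
\[
[S_i^*,S_j]=P_M[M_{z_i}^*,M_{z_j}]P_M+C_jC_i^*.
\]
Thus $M$ is $p$-essentially normal exactly when every $C_jC_i^*$ lies in $\cL^p$. This holds if every $C_j$ lies in $\cL^{2p}$, by H\"older's inequality. Taking $i=j$ gives the converse.
\end{proof}

\section{Separation of variables}\label{sec:separation}

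The following proposition isolates the generators that involve a given set of variables.

\begin{prop}\label{prop:separation}
Let $F\subseteq\C[Z]$ and $G\subseteq\C[Z']\otimes\C^r$ consist of homogeneous polynomials, and let $X\subseteq\C^r$. Let $N$ be the submodule of $H_d^2$ generated by $F$, and let $M$ be the submodule of $H_d^2\otimes\C^r$ generated by
\[
\{f\otimes\xi\mid f\in F,\ \xi\in X\}\cup G.
\]
Then there is an orthogonal projection $R$ on $H_d^2\otimes\C^r$ such that
\[
[P_M,M_{z_j}]=\bigl([P_N,M_{z_j}]\otimes1_{\C^r}\bigr)R,\quad z_j\in Z.
\]
\end{prop}

\begin{proof}
Write $\C[z]\otimes\C^r=\C[Z]\otimes W$, where $W=\C[Z']\otimes\C^r$. Let $I$ be the ideal of $\C[Z]$ generated by $F$. Let $U$ and $L$ be the algebraic $\C[Z']$-submodules of $W$ generated by $1\otimes X$ and by $G$, respectively. These spaces are graded, and so is the orthogonal complement $D$ of $L$ in $U+L$.

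The submodule $M$ is the closure of $I\otimes U+\C[Z]\otimes L$. The second summand contains $I\otimes L$, and $U+L=D\oplus L$, so
\[
I\otimes U+\C[Z]\otimes L=(I\otimes D)\oplus(\C[Z]\otimes L).
\]
The sum on the right is Fock orthogonal. Also, $N\otimes\C^r$ is the closure of $I\otimes W$. By (F1) and (F2), on polynomials we have
\[
P_M=P_I\otimes P_D+1\otimes P_L,\qquad P_N\otimes1_{\C^r}=P_I\otimes1_W.
\]
For $z_j\in Z$, the operator $M_{z_j}$ acts as $z_j\otimes1_W$, which commutes with $1\otimes P_L$. Hence, on polynomials,
\[
[P_M,M_{z_j}]=[P_I,z_j]\otimes P_D=\bigl([P_N,M_{z_j}]\otimes1_{\C^r}\bigr)(1\otimes P_D).
\]
Finally, $1\otimes P_D$ is the projection onto the graded subspace $\C[Z]\otimes D$. By (F1) it extends to an orthogonal projection $R$ on $H_d^2\otimes\C^r$, and the identity extends by continuity.
\end{proof}

\section{Ideals in two variables}\label{sec:two}

We now verify the hypothesis of Theorem \ref{thm:general} for sets of at most two variables. The first step is an identity that holds in any number of variables.

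\begin{lem}\label{lem:trace}
Let $I$ be a graded ideal of $\C[Z]$. Let $\mathcal{B}_k$ be a Fock orthonormal basis of the degree $k$ part of $I^\perp\subseteq\C[Z]$, and put $h_k=|\mathcal{B}_k|$. Then
\begin{equation}\label{eq:trace}
\sum_{z_j\in Z}\,\sum_{u\in\mathcal{B}_k}\|P_I(z_ju)\|_\cF^2=(k+|Z|)h_k-(k+1)h_{k+1}.
\end{equation}
\end{lem}

\begin{proof}
Since $I$ is an ideal, (F3) shows that $\partial_jI^\perp\subseteq I^\perp$ for $z_j\in Z$. Two applications of Parseval's identity give
\[
\sum_{u\in\mathcal{B}_k}\|(1-P_I)(z_ju)\|_\cF^2
=\sum_{u\in\mathcal{B}_k}\sum_{v\in\mathcal{B}_{k+1}}|\langle z_ju,v\rangle_\cF|^2
=\sum_{v\in\mathcal{B}_{k+1}}\|\partial_jv\|_\cF^2,
\]
and hence
\[
\sum_{u\in\mathcal{B}_k}\|P_I(z_ju)\|_\cF^2
=\sum_{u\in\mathcal{B}_k}\langle\partial_j(z_ju),u\rangle_\cF
-\sum_{v\in\mathcal{B}_{k+1}}\langle z_j\partial_jv,v\rangle_\cF.
\]
Now sum over $z_j\in Z$. By Euler's identity, $\sum_j\partial_j(z_ju)=(k+|Z|)u$ and $\sum_jz_j\partial_jv=(k+1)v$.
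\end{proof}

\begin{prop}\label{prop:two}
Suppose that $|Z|\le2$ and that $F\subseteq\C[Z]$ consists of homogeneous polynomials. Then the submodule $N$ of $H_d^2$ generated by $F$ is $p$-essentially normal for all $p>d$.
\end{prop}

\begin{proof}
Let $I$ be the ideal of $\C[Z]$ generated by $F$, and let $I_k$ be its degree $k$ part. We may assume that $I\ne0$.

We claim that $h_k$ is eventually constant. If $|Z|\le1$, it is eventually zero. Suppose that $Z=\{x,y\}$, so that $h_k=k+1-\dim I_k$. For all large $k$ we have $I_k\ne0$. Choose a nonzero $g\in I_k$ of greatest possible degree in $y$. Then $yg\notin xI_k$, so $\dim I_{k+1}\ge\dim I_k+1$. Thus the nonnegative integers $h_k$ are eventually nonincreasing, which proves the claim.

The right side of \eqref{eq:trace} is therefore eventually constant, and so is at most some $c^2$ for all $k$. For $z_j\in Z$, it follows that
\[
B_j=[P_I,z_j]=P_Iz_j(1-P_I)
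\]
has Fock Hilbert--Schmidt norm at most $c$ in each degree. Since $B_j$ sends distinct degrees to distinct degrees, its Fock operator norm on $\C[Z]$ is at most $c$. The same bound then holds for $B_j\otimes1$ on $\C[Z]\otimes\C[Z']$.

By (F1) and (F2), $P_N=P_I\otimes1$ on polynomials. So $[P_N,M_{z_j}]$ acts there as $B_j\otimes1$ if $z_j\in Z$, and as zero otherwise. In either case, for $f\in\C[z]$ homogeneous of degree $k$,
\[
\|[P_N,M_{z_j}]f\|^2
=\frac{\|[P_N,M_{z_j}]f\|_\cF^2}{(k+1)!}
\le\frac{c^2\|f\|_\cF^2}{(k+1)!}
=\frac{c^2}{k+1}\|f\|^2.
\]
Lemma \ref{lem:count} with $s=1/2$ gives $[P_N,M_{z_j}]\in\cL^{2p}$ for $p>d$, and Lemma \ref{lem:arveson} completes the proof.
\end{proof}

\section{Essential normality}\label{sec:main}

\subsection{The main results}

\begin{proof}[Proof of Theorem \ref{thm:general}]
After adding any unused variables to $Z_1$, we may assume that each $z_j$ belongs to some $Z_i$. Fix $j$ and the corresponding $i$. Apply Proposition \ref{prop:separation} with $Z=Z_i$, $F=F_i$, $X=X_i$ and
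\[
G=\{f\otimes\xi\mid f\in F_l,\ \xi\in X_l,\ l\ne i\}.
\]
This gives \eqref{eq:intro}. By Lemma \ref{lem:arveson} we have $[P_{N_i},M_{z_j}]\in\cL^{2p}$, and hence $[P_M,M_{z_j}]\in\cL^{2p}$. Since $j$ was arbitrary, the same lemma shows that $M$ is $p$-essentially normal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By Proposition \ref{prop:two}, the hypothesis of Theorem \ref{thm:general} holds for every $p>d$.
\end{proof}

\subsection{Remarks on the hypotheses}

\begin{rem}
The argument gives slightly more than was stated. First, \eqref{eq:intro} implies
\[
\|[P_M,M_{z_j}]\|_{\cL^{2p}}\le r^{1/(2p)}\,\|[P_{N_i},M_{z_j}]\|_{\cL^{2p}},\quad z_j\in Z_i.
\]
This bound is independent of $X_1,\ldots,X_n$ and of the sets $F_l$ with $l\ne i$. Second, the condition $|Z_i|\le2$ was used only to make $h_k$ eventually constant. So Theorem \ref{thm:two} holds for sets $Z_i$ of any size if the Hilbert function of each $\C[Z_i]/(F_i)$ is eventually constant, that is, if the zero set of each $F_i$ in $\C^{|Z_i|}$ has dimension at most one.
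\end{rem}

\begin{rem}\label{rem:homogeneous}
Homogeneity enters our proof through (F1). Kennedy's proof needs it as well, since without it the projections onto the $N_i$ need not commute. For $i=1,2$, let $N_i\subseteq H_2^2$ be generated by $z_i-\frac12$, and let $Q_i$ be the projection onto $N_i^\perp$. Then $Q_i1=\frac34(1-z_i/2)^{-1}$, so $\langle Q_2Q_11,1\rangle=\frac9{16}$. On the other hand, $N_1^\perp\cap N_2^\perp$ is spanned by $(1-z_1/2-z_2/2)^{-1}$, which has squared norm $2$. Commuting projections would therefore give $\langle Q_2Q_11,1\rangle=\frac12$. We make no claim about nonhomogeneous generators. That case is covered, by quite different methods, in the recent preprint \cite[Theorem 1.2]{DFT26b}.
\end{rem}

\end{document}
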